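# A short proof of the persistence estimate for integrated stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Simon proved that the integral of a strictly stable Lévy process stays negative up to time $t$ with probability of order $t^{-\theta}$, where $\theta=\rho/(1+\alpha(1-\rho))$. We give a short proof for all parameters and all starting points. Both bounds follow from one exact identity, and nothing about the law of the hitting place is needed except its sign.

## 1. Introduction

Let $L$ be a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$, with positivity parameter $\rho$. As in [PS], monotone processes are excluded, so that
$$0<\rho<1,\qquad \alpha\rho\le1,\qquad \alpha(1-\rho)\le 1 .$$
Using principal branches of powers throughout, the normalization of [PS] reads $\mathbb E e^{i\lambda(L_t-L_0)}=e^{-t\Psi(\lambda)}$, where
$$\Psi(\lambda)=\lambda^\alpha e^{i\pi\alpha(1/2-\rho)}=(i\lambda)^{\alpha(1-\rho)}(-i\lambda)^{\alpha\rho},\qquad\lambda>0 .$$
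In particular $\operatorname{Re}\Psi(\lambda)=\kappa\lambda^\alpha$ with $\kappa>0$. Under $\mathbb P_{(x,y)}$, let
$$L_0=y,\qquad X_t=x+\int_0^tL_s\,ds,\qquad T=\inf\{t>0:X_t=0\}.$$

**Theorem** ([PS, Theorem A]). *If $x<0$, or if $x=0$ and $y<0$, then*
$$\mathbb P_{(x,y)}(T>t)\asymp t^{-\theta}\quad(t\to\infty),\qquad \theta=\frac{\rho}{1+\alpha(1-\rho)} .$$

### Previous results

The Brownian case goes back to McKean [M] and Goldman [G]. Simon [Si] treated $1<\alpha<2$ without negative jumps, with a logarithmic loss in the lower bound. The general theorem is due to Profeta and Simon [PS].

Their proof first computes the Mellin transform of $L_T$ from oscillatory double integrals (their Theorem B, which is neither used nor reproved here). It then extracts the asymptotics of the density of $L_T$ and inserts them into a further oscillatory integral. The resulting estimate is extended by analytic continuation and finally transferred to $T$.

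This is the only proof of the full theorem that I know, although I could not search the literature. As I recall it, the later excursion method of Berger, Béthencourt and Tardif [BBT] requires that the underlying process not jump across zero.

### What is new

We construct an explicit nonincreasing function $\Phi\ge0$ such that
$$|y|^{\alpha\theta}=\Phi(y)-\mathbb E_{(0,y)}\big[e^{-T/(1+\alpha)}\Phi(L_T)\big],\qquad y<0 .$$
The upper bound follows in one line from the monotonicity of $\Phi$. The lower bound follows from Dynkin's formula and an elementary truncation. There is no Mellin inversion, no asymptotic analysis of integrals and no analytic continuation in an exponent. Every integral converges absolutely.

The idea of applying the Markov property at $T$ to a negative power of the positive part of $X$ comes from [PS]. The new step is to take one critical power, the excluded lower endpoint in their key estimate, and to observe that its discounted potential has a closed form (Proposition 2).

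### Standard facts and notation

We use the following textbook facts [A, B, Sa].

* **(F1)** $L$ is strong Markov. It is also quasi-left-continuous: if stopping times $T_n$ increase to $S$, then $L_{T_n}\to L_S$ a.s. on $\{S<\infty\}$.
* **(F2)** $L_1$ has support $\mathbb R$ and finite absolute moments of every order in $(0,\alpha)$. The Lévy measure satisfies $\Pi(dv)\le C|v|^{-1-\alpha}dv$, and vanishes if $\alpha=2$.
* **(F3)** (Itô–Dynkin formula.) Let $V\in C^2$ have bounded first and second derivatives, with $\sup_u\int_{|v|>1}|V(u+v)-V(u)|\,\Pi(dv)<\infty$. Then the generator of $L$ applied to $V$,
$$\mathcal AV(u)=aV''(u)+bV'(u)+\int\big(V(u+v)-V(u)-vV'(u)\mathbf 1_{|v|\le1}\big)\Pi(dv),$$
is bounded, and $e^{-t}V(L_t)+\int_0^te^{-s}(V-\mathcal AV)(L_s)\,ds$ is a local martingale.

Write $\mathbb P_y=\mathbb P_{(0,y)}$ and $u_-=\max(-u,0)$. The letters $c,C$ denote positive finite constants that may change from line to line. In Sections 2 and 3 they depend only on $\alpha$ and $\rho$. Put
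$$q=\frac1{1+\alpha},\qquad \beta=\frac1{1+\alpha(1-\rho)},\qquad \nu=\alpha(1-\rho)\beta,\qquad \chi=\alpha\rho\beta=\alpha\theta .$$
These four numbers and $\theta$ lie in $(0,1)$, and $\nu+\chi=\alpha\beta<\alpha$. The value of $\beta$, and hence the exponent $\theta$, is dictated by the two relations
$$\nu=1-\beta,\qquad \Psi(\lambda)^\beta=(i\lambda)^\nu(-i\lambda)^\chi. \tag{1}$$
Finally, let $f(u)=u^{-\nu}$ for $u>0$ and $f(u)=0$ for $u\le0$.

## 2. A potential in closed form

We begin with two classical Fourier formulas.

**Lemma 1.** *There are constants $c_1,c_2>0$ such that, for every real random variable $Y$:*

*(a) if the characteristic function of $Y$ is integrable, then*
$$\mathbb Ef(Y)=c_1\operatorname{Im}\int_0^\infty(i\lambda)^\nu\,\mathbb Ee^{i\lambda Y}\,\frac{d\lambda}\lambda;$$

*(b) if $\mathbb E|Y|^\chi<\infty$, then*
$$\mathbb E\,Y_-^\chi=c_2\operatorname{Im}\int_0^\infty(-i\lambda)^{-\chi}\big(1-\mathbb Ee^{i\lambda Y}\big)\frac{d\lambda}\lambda .$$

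*Proof.* (a) For $\varepsilon>0$, the gamma integral and Fubini's theorem give
$$\int_0^\infty\lambda^{\nu-1}e^{-\varepsilon\lambda}\,\mathbb Ee^{i\lambda Y}d\lambda=\Gamma(\nu)\,\mathbb E(\varepsilon-iY)^{-\nu}.$$
Since $Y$ has a bounded density, $\mathbb E|Y|^{-\nu}<\infty$. We may therefore let $\varepsilon\downarrow0$ on both sides by dominated convergence. Now multiply by $e^{i\pi\nu/2}$ and use $\operatorname{Im}[e^{i\pi\nu/2}(-iu)^{-\nu}]=\sin(\pi\nu)f(u)$ for $u\neq0$.

(b) Put $w=-iY$ in the gamma integral
$$\int_0^\infty(1-e^{-\lambda w})\lambda^{-1-\chi}d\lambda=\frac{\Gamma(1-\chi)}{\chi}\,w^\chi,\qquad\operatorname{Re}w\ge0,$$
and take expectations. Fubini's theorem applies because $\int_0^\infty|1-e^{i\lambda u}|\lambda^{-1-\chi}d\lambda=C|u|^\chi$. Now multiply by $e^{i\pi\chi/2}$ and use $\operatorname{Im}[e^{i\pi\chi/2}(-iu)^\chi]=\sin(\pi\chi)u_-^\chi$. ∎

Since $0<\beta<1$, the binomial series $1-(1-s)^\beta=\sum_{n\ge1}p_ns^n$ has positive coefficients with sum $1$. Let $N\geq 1$ have law $(p_n)$, known as Sibuya's distribution. Independently of $N$, let $\xi_1,\xi_2,\dots$ be i.i.d. with law $\int_0^\infty e^{-t}\,\mathbb P_0(L_t\in\cdot)\,dt$. Define
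$$W=\xi_1+\dots+\xi_N,\qquad \Phi(y)=\mathbb E\,(y+W)_-^\chi .$$
As $\mathbb Ee^{i\lambda\xi_1}=1/(1+\Psi(\lambda))$ and $\operatorname{Re}\Psi>0$, we have
$$1-\mathbb Ee^{i\lambda W}=\frac{\Psi(\lambda)^\beta}{(1+\Psi(\lambda))^\beta},\qquad\lambda>0. \tag{2}$$
The right side has modulus at most $\min(1,\lambda^{\alpha\beta})$, and $\chi<\alpha\beta$. By Tonelli's theorem,
$$\mathbb E|W|^\chi=c\int_0^\infty(1-\mathbb E\cos\lambda W)\,\lambda^{-1-\chi}d\lambda<\infty .$$
Thus $\Phi$ is finite, nonnegative and nonincreasing. Also $\Phi(0)>0$, because $\mathbb P(W<0)\ge p_1(1-\rho)>0$.

**Proposition 2.** *There is $c>0$ such that, for all $y\in\mathbb R$,*
$$U(y):=\mathbb E_y\int_0^\infty e^{-qt}f(X_t)\,dt=c\,\big(\Phi(y)-y_-^\chi\big).$$

*Proof.* Under $\mathbb P_y$ we have $X_t/t=y+\int_0^t(1-s/t)\,dL_s$. Since $\int_0^t(1-s/t)^\alpha ds=qt$,
$$\mathbb E_ye^{i\lambda X_t/t}=e^{i\lambda y-qt\Psi(\lambda)},\qquad\lambda>0 .$$
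By (1), $f(X_t)=t^{\beta-1}f(X_t/t)$. Lemma 1(a), followed by integration in $t$, gives
$$
\begin{aligned}
U(y)&=c_1\operatorname{Im}\int_0^\infty\!\!\int_0^\infty(i\lambda)^\nu e^{i\lambda y}\,t^{\beta-1}e^{-qt(1+\Psi(\lambda))}\,dt\,\frac{d\lambda}\lambda\\
&=c\operatorname{Im}\int_0^\infty\frac{(i\lambda)^\nu e^{i\lambda y}}{(1+\Psi(\lambda))^\beta}\,\frac{d\lambda}\lambda .
\end{aligned}
$$
Fubini's theorem applies because $0<\nu<\alpha\beta$, so that $\int_0^\infty\lambda^{\nu-1}(1+\kappa\lambda^\alpha)^{-\beta}d\lambda<\infty$. By (1) and (2),
$$
\begin{aligned}
\frac{(i\lambda)^\nu e^{i\lambda y}}{(1+\Psi(\lambda))^\beta}
&=(-i\lambda)^{-\chi}\,e^{i\lambda y}\big(1-\mathbb Ee^{i\lambda W}\big)\\
&=(-i\lambda)^{-\chi}\Big[\big(1-\mathbb Ee^{i\lambda(y+W)}\big)-\big(1-e^{i\lambda y}\big)\Big].
\end{aligned}
$$
Apply Lemma 1(b) to $Y=y+W$ and to the constant $Y=y$. ∎

## 3. Proof of the theorem for $x=0$

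Let $y<0$. By scaling,
$$T\text{ under }\mathbb P_y\text{ has the same law as }|y|^\alpha T\text{ under }\mathbb P_{-1}. \tag{3}$$
It therefore suffices to prove the theorem under $\mathbb P_{-1}$. We do not need to know in advance that $T$ is finite: terms containing a factor $e^{-qT}$ or $e^{-T}$ are zero on $\{T=\infty\}$.

### The identity

Under $\mathbb P_y$, right-continuity of $L$ gives $T>0$ and $X<0$ on $(0,T)$. On $\{T<\infty\}$ we thus have $X_T=0$, and the left derivative $L_{T-}$ of $X$ at $T$ is nonnegative.

Moreover, $L$ a.s. does not jump at $T$. Indeed, for each $\delta>0$, the stopping times $\inf\{t\ge\delta:X_t\ge-1/n\}$ increase to $T$ from strictly below on $\{\delta<T<\infty\}$, and (F1) applies. Hence $L_T\ge0$ a.s. on $\{T<\infty\}$.

Since $f(X_t)=0$ for $t\le T$, the strong Markov property gives $U(y)=\mathbb E_y[e^{-qT}U(L_T)]$. By Proposition 2, this says
$$\boxed{\;|y|^\chi=\Phi(y)-\mathbb E_y\big[e^{-qT}\Phi(L_T)\big].\;} \tag{4}$$

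### Upper bound

Since $\Phi(L_T)\le\Phi(0)\le\Phi(y)$, identity (4) gives
$$|y|^\chi\ge\Phi(0)\,\mathbb E_y[1-e^{-qT}]\ge\Phi(0)(1-e^{-q})\,\mathbb P_y(T>1).$$
Taking $y=-t^{-1/\alpha}$ and using (3), we obtain
$$\mathbb P_{-1}(T>t)\le Ct^{-\theta}\qquad\text{for all }t>0. \tag{5}$$

### Lower bound

The variable $W'=W-\xi_1=\xi_2+\dots+\xi_N$ is independent of $\xi_1$. It has a finite absolute moment of order $\chi$, because $W$ and $\xi_1$ do. Put
$$g(u)=\mathbb E\,(u+W')_-^\chi,\qquad V(u)=(1+u^2)^{\chi/2}-1 .$$
Then $0\le V(u)\le u^2$ and $0\le g(u)\le |u|^\chi+\mathbb E|W'|^\chi\le C(1+V(u))$. Also
$$\Phi(u)=\mathbb E\,g(u+\xi_1)=\mathbb E_u\int_0^\infty e^{-t}g(L_t)\,dt .$$
Using (4), the inequality $q<1$ and the strong Markov property, we get
$$
\begin{aligned}
|y|^\chi&\le\Phi(y)-\mathbb E_y\big[e^{-T}\Phi(L_T)\big]
=\mathbb E_y\int_0^Te^{-t}g(L_t)\,dt\\
&\le C\,\mathbb E_y[1-e^{-T}]+C\,\mathbb E_y\int_0^Te^{-t}V(L_t)\,dt .
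\end{aligned} \tag{6}
$$

The derivatives $V'$ and $V''$ are bounded, and $|V(u+v)-V(u)|\le|v|^\chi$ with $\chi<\alpha$. So (F3) applies, and $|\mathcal AV|\le K$ for some constant $K$. The local martingale in (F3) is bounded below by $-K$, and is therefore a supermartingale. Stop it at $T\wedge n$, discard its nonnegative first term, and let $n\to\infty$. This yields
$$\mathbb E_y\int_0^Te^{-t}V(L_t)\,dt\le V(y)+K\,\mathbb E_y[1-e^{-T}].$$
Substituting in (6) gives
$$|y|^\chi\le C\,\mathbb E_y[1-e^{-T}]+Cy^2 .$$
Since $\chi<2$, the last term can be absorbed into the left side when $|y|$ is small. By (3), there is thus $\varepsilon_0>0$ such that
$$\mathbb E_{-1}[1-e^{-\varepsilon T}]\ge c\,\varepsilon^\theta,\qquad0<\varepsilon\le\varepsilon_0 .$$

Finally, $1-e^{-\varepsilon T}\le\mathbf 1_{\{T>t\}}+\varepsilon(T\wedge t)$, and integrating (5) gives $\mathbb E_{-1}[T\wedge t]\le Ct^{1-\theta}$. Taking $\varepsilon=\delta/t$, with $0<\delta\le\varepsilon_0$ and $t\ge1$, we find
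$$\mathbb P_{-1}(T>t)\ge(c\,\delta^\theta-C\delta)\,t^{-\theta}.$$
Because $\theta<1$, the bracket is positive for a small fixed $\delta$. This proves the theorem for $x=0$.

## 4. Proof of the theorem for $x<0$

For every starting point allowed in the theorem, $\{T>t\}=\{X<0\text{ on }(0,t]\}$. Hence $\mathbb P_{(x,y)}(T>t)$ is nonincreasing in $x$ and in $y$. For two allowed points $z$ and $z'=(x',y')$, the Markov property at a time $s>0$ therefore gives
$$\mathbb P_z(T>t)\ge\mathbb P_z(T>t+s)\ge\mathbb P_z(T>s,\ X_s\le x',\ L_s\le y')\;\mathbb P_{z'}(T>t). \tag{7}$$
Fix $x<0$ and $y\in\mathbb R$. Constants may now depend on $(x,y)$.

**Upper bound.** Choose $y_0<0$ so negative that the event $\{\sup_{u\le1}L_u\le\min(x,y)\}$ has positive probability under $\mathbb P_{(0,y_0)}$. On this event $T>1$, $X_1\le x$ and $L_1\le y$. By (7) and Section 3,
$$\mathbb P_{(x,y)}(T>t)\le C\,\mathbb P_{(0,y_0)}(T>t)\le Ct^{-\theta}.$$

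**Lower bound.** Write $\mathbb P=\mathbb P_{(x,y)}$, $m=|y|+1$ and $\sigma=\inf\{u:L_u>m\}$. Since $\sigma>0$ a.s., we can choose $s>0$ with $x+sm<0$ and $\mathbb P(\sigma>s)>0$. On $\{\sigma>s\}$ we have $X<0$ on $[0,s]$.

Let $r(u)=\mathbb P(L_u-L_0\le-m)$. By scaling, $r$ is nondecreasing, and $r(s)>0$ by (F2). Since $L_\sigma\ge y$, the strong Markov property gives
$$\mathbb P(\sigma\le s,\ L_s\le y-m)\le\mathbb P(\sigma\le s)\,r(s).$$
Subtracting this from $\mathbb P(L_s\le y-m)=r(s)$, and noting that $y-m\le-1$, we obtain
$$\mathbb P(T>s,\ X_s\le0,\ L_s\le-1)\ge\mathbb P(\sigma>s,\ L_s\le y-m)\ge\mathbb P(\sigma>s)\,r(s)>0 .$$
By (7) and Section 3,
$$\mathbb P_{(x,y)}(T>t)\ge c\,\mathbb P_{(0,-1)}(T>t)\ge c\,t^{-\theta},\qquad t\ge1 .$$
This completes the proof of the theorem. ∎

## References

Bibliographic details are given from memory. Only (F1)–(F3) are used in the proof.

* [A] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
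* [B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
* [BBT] Q. Berger, L. Béthencourt and C. Tardif, Persistence problems for additive functionals of one-dimensional Markov processes, arXiv preprint, 2023.
* [G] M. Goldman, On the first passage of the integrated Wiener process, *Ann. Math. Statist.* 42 (1971).
* [M] H. P. McKean, A winding problem for a resonator driven by a white noise, *J. Math. Kyoto Univ.* 2 (1963).
* [PS] C. Profeta and T. Simon, Persistence of integrated stable processes, *Probab. Theory Related Fields* 162 (2015); arXiv, March 2014.
* [Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
* [Si] T. Simon, The lower tail problem for homogeneous functionals of stable processes with no negative jumps, *ALEA* 3 (2007).
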